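\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Entropy, disorder and Gaussian behaviour in non-Gaussian heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}
A particle driven by Gaussian thermal noise acquires a Maxwell distribution when its response function decays, and may fail to do so in ballistic diffusion. Here the noise is not assumed Gaussian. The bath is an infinite harmonic network of any geometry, started from independent non-Gaussian variables. We prove that under arbitrarily weak mass disorder the velocity distribution approaches, for most times, that of the localized modes plus an independent Gaussian, and we obtain the corresponding entropy. A disordered bath therefore always leads to the Maxwell distribution if and only if the particle overlaps no localized mode. Without disorder this criterion is false: a memory function guarantees Gaussian behaviour in every bath if and only if the velocity spectrum is purely singular continuous. The main step is to show that extended waves become uniformly small on all sites. This holds also for the Anderson model on any graph.

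\section{Introduction}

A diffusing particle is expected to forget its initial velocity and to adopt the Maxwell distribution of its surroundings. The usual setting for this question is the generalized Langevin equation (GLE), whose memory function fixes the exponent in $\langle x^2(t)\rangle\propto t^\alpha$~\cite{Morgado02}. For ballistic diffusion (BD), $\alpha=2$, the response function $R(t)$ does not decay and ergodicity is lost~\cite{Costa03,Bao05}. Localized modes of non-zero frequency have the same effect~\cite{Dhar07,Ishikawa18}. Lapas, Costa, Vainstein and Oliveira~\cite{Lapas07} found that the third and fourth cumulants of the velocity are proportional to $R^3$ and $R^4$. They concluded that the mixing condition $R\to0$ produces a Gaussian, while in BD the entropy stays below its maximum.

Those formulas require the higher cumulants of the noise to vanish, which does not follow from the fluctuation-dissipation theorem (FDT). If the bath itself is non-Gaussian, a central limit theorem (CLT) has to be proved. This has been done for translation-invariant crystals~\cite{Boldrighini83,Dudnikova03} and their quantum analogues~\cite{Cramer10,Gluza19}, using the dispersion relation. The results that dispense with translation invariance~\cite{Gluza16,Murthy19} assume instead that the propagator spreads over the sites. Localized states are a known obstruction~\cite{Ziraldo12,Murthy19}, but their absence does not obviously suffice. The RAGE theorem (see~\cite{Aizenman15}) says that an extended wave leaves every fixed finite region. It does not prevent the wave from travelling away as a narrow pulse, in which case no CLT holds.

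Here we show that such pulses cannot persist when the masses are random, in any dimension and for any strength of disorder. Binary disorder is allowed, and the spectral type need not be known. We also show that a singular continuous spectrum carries no persistent pulses in any network, whereas every absolutely continuous spectrum carries them in some network. To our knowledge, spreading had not been proved in this generality; decay estimates for particular singular operators are given in~\cite{Leclerc25,Leclerc26}. We obtain necessary and sufficient conditions for Gaussian behaviour, together with the limiting distribution and entropy when they fail.

\section{Fluctuation-dissipation theorem and non-Gaussian noise}

Consider countably many particles $j\in V$ joined by springs $e\in W$. Let $\xi_j=\sqrt{m_j}\,v_j$, and let $\xi_e$ be $\sqrt{k_e}$ times the elongation of $e$. Newton's equations read
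\begin{equation}
\dot\xi=K\xi,\qquad K=\begin{pmatrix}0&-C^{T}\\ C&0\end{pmatrix},
\end{equation}
where, for two-body springs, $C_{ej}=\pm\sqrt{k_e/m_j}$ at the two ends of $e$. By a \emph{network} we mean any bounded real operator $C:\ell^2(V)\to\ell^2(W)$, with one particle labelled $0$. Boundedness means that the Debye frequency is finite. We write $e_n$ for the unit vector at the site $n\in V\cup W$, $(\cdot,\cdot)$ for the scalar product, and set $k_B=1$.

The dynamical variable is $A=\xi_0$. Let $\chi$ be the row of $K$ at $0$, and let $K'$ and $\xi'$ be the restrictions to the other sites. Eliminating $\xi'$ as in~\cite{Zwanzig73} gives the GLE
\begin{equation}
\dot A(t)=-\int_0^t\Gamma(t-t')A(t')\,dt'+h(t),
\end{equation}
with $\Gamma(t)=(\chi,e^{tK'}\chi)$ and $h(t)=(e^{-tK'}\chi,\xi'(0))$.

From now on $\xi_n$ denotes the initial value. An initial state is \emph{admissible} if the $\xi_n$ are independent, $\xi_0$ has finite variance, and the $\xi_n$ with $n\ne0$ have mean $0$, variance $T>0$ and uniformly integrable squares. Every such state satisfies $\langle h(t)\rangle=\langle h(t)A(0)\rangle=0$ and the FDT, $\langle h(t)h(t')\rangle=T\,\Gamma(t-t')$. The solution is the mean-square convergent series
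\begin{equation}
A(t)=\sum_n c_n(t)\xi_n,\qquad c(t)=e^{-tK}e_0,\qquad \sum_n c_n^2(t)=1 .
\label{sol}
\end{equation}

It is convenient to use the real symmetric operator
\[
H=\begin{pmatrix}0&C^T\\ C&0\end{pmatrix},\qquad U_t=e^{-itH}.
\]
Then $c(t)$ is $U_te_0$ with its spring components multiplied by $-i$. The response function is $R(t)=c_0(t)=\int e^{-i\omega t}d\sigma(\omega)$, where the \emph{velocity spectrum} $\sigma$ is the spectral measure of $H$ at $e_0$. It is even. Since the Laplace transforms obey $\tilde R(s)=1/[s+\tilde\Gamma(s)]$, the measure $\sigma$ and the memory $\Gamma$ determine each other.

Let $u(t)$ be the projection of $c(t)$ on the closed span of the eigenvectors of $K$, that is, on the localized modes. It is real and stays in a compact subset of $\ell^2$. Define
\begin{equation}
M=\|u(t)\|^2=\sum_\omega\sigma(\{\omega\}),\qquad
\varepsilon(t)=\sup_n|c_n(t)-u_n(t)|,
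\end{equation}
and, with an independent standard Gaussian $Z$,
\begin{equation}
A_*(t)=\sum_n u_n(t)\xi_n+\sqrt{(1-M)T}\,Z .
\label{Astar}
\end{equation}

A limit holds \emph{for most times} if it holds as $t\to\infty$ outside a set of zero density. For $f(t)\to0$, this means that for each $a>0$ the fraction of $[0,L]$ on which $|f|>a$ tends to zero. A network is \emph{Gaussianizing} if, for every admissible state, $A(t)$ converges in law to $\sqrt T Z$ for most times.

To define a \emph{disordered network}, take any network with $\sup_e\sum_j|C_{ej}|<\infty$ and multiply its masses by independent random factors $\mu_j\in[1/\beta,\beta]$. Thus $C_{ej}$ becomes $C_{ej}\mu_j^{-1/2}$. We only require $\operatorname{Var}\mu_j\ge\Delta_0^2$, for some $\Delta_0>0$ and all but finitely many $j$. Our results are the following.

\medskip\noindent
\textbf{(I)} \emph{In a disordered network, with probability one, $\varepsilon(t)\to0$ for most times. The same holds in every network whose $\sigma$ has no absolutely continuous part.}

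\medskip\noindent
\textbf{(II)} \emph{Along any sequence of times with $\varepsilon(t)\to0$, and for every admissible state, the L\'evy distance between the laws of $A(t)$ and $A_*(t)$ tends to zero. If also $M<1$ and the bath variables have uniformly bounded Fisher information, then the $L^1$ distance between the two densities and the difference of their Gibbs entropies tend to zero.}

\medskip\noindent
\textbf{(III)} \emph{With probability one, a disordered network is Gaussianizing if and only if $M=0$. All the networks with a given memory function are Gaussianizing if and only if $\sigma$ is purely singular continuous.}

\medskip
By Wiener's theorem, $M=0$ is equivalent to $R(t)\to0$ for most times. So disorder makes this weak form of the mixing condition necessary and sufficient, with no Gaussian hypothesis on the noise. We prove (II) in section~\ref{sec:clt} and (I) in sections~\ref{sec:sc} and~\ref{sec:dis}. Together they give the sufficiency in (III). The necessity is proved in sections~\ref{sec:clt} and~\ref{sec:app}.

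\section{Entropy and non-Gaussian behaviour}\label{sec:clt}

When the cumulants $\kappa_r[\xi_n]$ are bounded, eq.~(\ref{sol}) gives, for $r\ge3$,
\begin{equation}
\kappa_r[A(t)]=\sum_n c_n^r(t)\,\kappa_r[\xi_n]=\sum_n u_n^r(t)\,\kappa_r[\xi_n]+O(\varepsilon(t)),
\label{cum}
\end{equation}
because $|c_n^r-u_n^r|\le r\varepsilon\,(c_n^2+u_n^2)$. The cases $r=3,4$ determine the skewness and the non-Gaussian factor. For a Gaussian bath the first sum reduces to $R^r(t)\kappa_r[A(0)]$, as found in~\cite{Lapas07}.

We now prove (II), which needs no higher moments. Let $\varepsilon(t_k)\to0$. It suffices to treat subsequences along which $u(t_k)$ converges in norm to a vector $u$. Since $\langle(\sum v_n\xi_n)^2\rangle\le\text{const}\,\|v\|^2$, the variable $A_*(t_k)$ converges in law to $\sum u_n\xi_n+\sqrt{(1-M)T}Z$.

Fix a finite set of sites $F\ni0$ and compare $A(t_k)$ with
\[
\sum_{n\in F}u_n\xi_n+\sum_{n\notin F}[c_n(t_k)-u_n(t_k)]\,\xi_n .
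\]
The difference has asymptotic mean square at most $T\sum_{n\notin F}u_n^2$. The two sums are independent. In the second, the coefficients tend uniformly to zero and their squares add up to $1-M$ in the limit. Uniform integrability gives Lindeberg's condition, so this sum converges in law to $\sqrt{(1-M)T}Z$~\cite{Feller71}. Letting $F$ grow shows that $A(t_k)$ and $A_*(t_k)$ have the same limit.

For a density $P$, let $S=-\int P\ln P$ be the Gibbs entropy and $I=\int P'^2/P$ the Fisher information. Stam's inequality~\cite{Stam59} states that $1/I[X+Y]\ge1/I[X]+1/I[Y]$ for independent variables. Since $|R|\le M+\varepsilon$ and $M<1$, the sum $\sum_{n\ne0}c_n^2=1-R^2$ is eventually bounded below along $t_k$. Hence $I[A(t_k)]$ and $I[A_*(t_k)]$ are eventually bounded.

The Cauchy--Schwarz inequality gives $P\le I^{1/2}$ and $\int P'^2\le I^{3/2}$. The densities are therefore bounded and equicontinuous, and their weak convergence improves to locally uniform and $L^1$ convergence. Moreover,
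\[
P|\ln P|\le(\text{const}+|A|)\,P+2e^{-|A|/2},
\]
as one sees by separating $P\ge e^{-|A|}$ from $P<e^{-|A|}$. The second moments are bounded, so the tails of the entropy integrals are uniformly small. This completes (II). In particular, for $M=0$ the entropy tends to the Maxwell value $\frac12\ln(2\pi eT)$ along these times.

For the converse we use Cram\'er's theorem: independent summands of a Gaussian variable are Gaussian, constants being counted as Gaussian~\cite{Feller71}. It has the following consequence.

\medskip\noindent
\textbf{(IV)} \emph{If $|c_{n_k}(t_k)|\ge a>0$ and the $\xi_{n_k}$ share one non-Gaussian law, then $A(t_k)$ stays at a positive L\'evy distance from all Gaussian laws.}

\medskip\noindent
Otherwise, by tightness, there would be a subsequence along which $A(t_k)$ tends to a Gaussian, while $c_{n_k}(t_k)$ and the law of $A(t_k)-c_{n_k}(t_k)\xi_{n_k}$ both converge. A non-zero multiple of a non-Gaussian variable would then be a summand of a Gaussian.

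Suppose now that $M>0$. By compactness there is a finite set $F$ outside which $u(t)$ has norm at most $M/2$ for all $t$. Since $(c(t),u(t))=M$, we have $\sum_{n\in F}c_n^2(t)\ge M^2/4$. If no $\xi_n$ with $n\in F$ is Gaussian, (IV) keeps $A(t)$ away from the Gaussians \emph{at all times}. Thus no network with $M>0$ is Gaussianizing. By Pinsker's inequality, the entropy of such a state also stays a fixed amount below that of the Gaussian with the same variance.

\section{Singular continuous spectrum}\label{sec:sc}

Split $e_0$ into its point, singular continuous and absolutely continuous parts. Then
\begin{equation}
\varepsilon(t)\le\|U_te_0^{sc}\|_\infty+\|U_te_0^{ac}\|_\infty .
\label{split}
\end{equation}
The first term tends to zero for most times, because every unit vector $\psi$ in the singular continuous subspace $\mathcal H_{sc}$ satisfies
\begin{equation}
\lim_{L\to\infty}\frac1L\int_0^L\sum_n|(e_n,U_t\psi)|^4\,dt=0 .
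\label{sc}
\end{equation}
The proof uses only that $U_t$ is a continuous unitary group and that $\{e_n\}$ is an orthonormal basis.

Let $\Pi$ project on $\mathcal H_{sc}$. Let $X$ be the closed unit ball of $\mathcal H_{sc}$ with the origin removed. In the weak topology it is locally compact and metrizable. Define on $X$ the measures
\[
\nu_L=\frac1L\int_0^L\sum_{n:\,\Pi e_n\ne0}\delta_{U_{-t}\Pi e_n}\,dt .
\]
Parseval's identity gives $\sum_n|(U_{-t}\Pi e_n,f)|^2=\|f\|^2$ for $f\in\mathcal H_{sc}$. A compact subset of $X$ is covered by finitely many sets $\{g:|(g,f)|>1\}$. It therefore contains $U_{-t}\Pi e_n$ for a number of indices $n$ that is bounded uniformly in $t$.

Suppose that the average in eq.~(\ref{sc}), which equals $\int|(g,\psi)|^4d\nu_L(g)$, exceeds $2a>0$ along a sequence $L\to\infty$. The compact set $\{g:|(g,\psi)|^2\ge a\}$ then has $\nu_L$-measure at least $a$. A subsequence converges vaguely to a measure $\nu\ne0$ with
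\begin{equation}
\int|(g,f)|^2\,d\nu(g)\le\|f\|^2 .
\label{bessel}
\end{equation}
This measure is invariant under $U_t$, since a fixed time shift changes the $\nu_L$-integral of a continuous function of compact support by $O(1/L)$.

We now use the norm topology, which is separable and has the same Borel sets. There is a point $g\in X$ such that every ball centred at $g$ has positive measure. Put $r=\|g\|/4$. The ball of radius $2r$ has finite measure, by eq.~(\ref{bessel}) with $f=g$. The function $d(t)=\|U_tg-g\|$ is even and subadditive, and $\|U_tg-U_{t'}g\|=d(t-t')$. Consider the set of return times $\mathcal R=\{t:d(t)<r\}$.

Assume first that $\mathcal R\subset(-\tau,\tau)$, and let $\mathcal B$ be the ball of radius $r/2$ around $g$. For each $t$, the sets $U_{t+k\tau}\mathcal B$, $k\in\mathbb Z$, are disjoint. Applying eq.~(\ref{bessel}) to their union and integrating over $t\in[0,\tau]$, we get
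\[
\int_{\mathcal B}\int_{\mathbb R}|(U_tg',g)|^2\,dt\,d\nu(g')\le\tau\|g\|^2 .
\]
Hence $(U_tg',g)$ is square integrable for some $g'\in\mathcal B$. But it is the Fourier transform of a singular measure, which is non-zero because $(g',g)\ne0$. This contradicts Plancherel's theorem.

Assume next that $\mathcal R$ is unbounded. We follow the proof of Weil's lemma on one-parameter subgroups~\cite{Weil40}. Balls of a given small radius around the points $U_tg$, $t\in\mathcal R$, have equal positive measures and lie in a set of finite measure. These points therefore form a totally bounded set. Two facts follow.
\begin{itemize}
\item There are $t_1,\dots,t_m$ such that every $t\in\mathcal R$ has $d(t-t_i)<r/2$ for some $i$.
\item There are arbitrarily large $t_*$ with $d(t_*)<r/2$, obtained as differences of distant elements of $\mathcal R$.
\end{itemize}
Choose $t_*$ with all $t_i+t_*\ge1$. For every $t\in\mathcal R$, one of the times $t-t_i-t_*$ is again in $\mathcal R$. Starting from $0$ and using the symmetry of $\mathcal R$, we see that $\mathcal R$ has bounded gaps. By continuity, $d(t)<2r$ on a set of positive lower density, and there $|(g,U_tg)|\ge\|g\|^2/2$. This contradicts Wiener's theorem, since the spectral measure of $g$ has no atoms.

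Equation~(\ref{sc}), and with it the second assertion of (I), is proved.

\section{Disorder and spreading}\label{sec:dis}

It remains to control the second term of eq.~(\ref{split}) in a disordered network. The mechanism is reciprocity. If a wave from $0$ reaches a distant particle with an amplitude of order one, a change in that particle's mass sends back an echo of order one. Too many such particles would be incompatible with the convergence of the Green function at $0$.

Let $G(z)=(H-z)^{-1}$. We use standard facts about the Borel transform $F(z)=\int d\rho(x)/(x-z)$ of a probability measure~\cite{Aizenman15,Garnett07}.
\begin{itemize}
\item For almost every $\omega$, $F(\omega+i0)$ exists and is finite, and its imaginary part is $\pi$ times the density of $\rho$.
\item The singular part of $\rho$ is carried by the points where $\operatorname{Im}F(\omega+i0)=\infty$.
\item The set where $\sup_{y>0}|F(\omega+iy)|>\Lambda$ has Lebesgue measure at most a universal constant times $1/\Lambda$.
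\end{itemize}

For $\delta,\Lambda>0$, let $N(\omega,y)$ be the number of particles $j$ such that
\begin{equation}
|G_{j0}(\omega+iy)|\ge\delta,\qquad \sup_{0<y'\le1}|G_{jj}(\omega+iy')|\le\Lambda .
\label{count}
\end{equation}
The Ward identity $y\sum_n|G_{n0}|^2=\operatorname{Im}G_{00}$ allows $N$ to be of order $1/y$, as it is for a pulse moving along a line. We claim that, with probability one,
\begin{equation}
\lim_{y\downarrow0}yN(\omega,y)=0\quad\text{for almost every $\omega$ and all $\delta,\Lambda$.}
\label{key}
\end{equation}
The proof combines the rank-one resolvent formula with the resampling of one variable at a time, as in~\cite{Efron81}.

Put $\mu_e=1$ on the springs, so that $H=\mu^{-1/2}H_0\mu^{-1/2}$ with $H_0$ non-random. Fix $\omega\ne0$, write $z=\omega+iy$, and define
\[
Q(y)=(H_0-z\mu)^{-1}=\mu^{-1/2}G(z)\mu^{-1/2},\qquad q(y)=Q_{00}(y).
\]
The matrix $Q$ is symmetric. Its entries differ from those of $G$ by bounded factors, so we may use $Q$ in eq.~(\ref{count}). It obeys
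\begin{equation}
y\sum_n\mu_n|Q_{n0}(y)|^2=\operatorname{Im}q(y),\qquad |q(y)|\le\beta/y .
\label{ward}
\end{equation}
Let $y_j$ be the largest $y\in(0,1]$ at which $j$ satisfies both conditions, and $y_j=0$ if there is none. We shall show that, almost surely,
\begin{equation}
\text{if $q(y)$ has a finite limit as $y\downarrow0$, then}\quad\sum_jy_j<\infty .
\label{sum}
\end{equation}
Since $yN\le\sum_j\min(y,y_j)$, eq.~(\ref{key}) then follows from Fubini's theorem, using rational $\delta$ and $\Lambda$.

Replace $\mu_j$ by an independent copy $\mu_j+\Delta$, and mark the resulting quantities with a superscript $(j)$. We may ignore the finitely many $j$ excluded from the variance bound. Given $\mu$, we have $|\Delta|\le\beta$ and $\mathbb E\Delta^2\ge\Delta_0^2$. So $|\Delta|\ge\Delta_0/2$ with conditional probability at least $p=\Delta_0^2/(2\beta^2)$. The resolvent identity and the symmetry of $Q$ give
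\[
q^{(j)}-q=z\Delta\,Q_{j0}Q^{(j)}_{j0},\qquad Q_{j0}=(1-z\Delta Q_{jj})\,Q^{(j)}_{j0}.
\]
If $y_j>0$, then $|Q_{jj}|\le\Lambda$ on $(0,1]$. If also $|\Delta|\ge\Delta_0/2$, it follows that
\begin{equation}
\theta^{-1}|Q_{j0}(y)|^2\le|q^{(j)}(y)-q(y)|\le\theta\,|Q^{(j)}_{j0}(y)|^2,\qquad 0<y\le1,
\label{echo}
\end{equation}
with a constant $\theta$ that depends only on $\omega,\Delta_0,\beta$ and $\Lambda$.

Set $a=\delta^2/(3\theta)$. For $\zeta\in\mathbb C$ and $y_0\in(0,1]$, let $\mathcal G$ be the event that $|q(y)-\zeta|\le a$ for all $y\le y_0$. Countably many such events cover the event that $q$ has a finite limit. For an arbitrary configuration, let $y_*$ be the largest $y\le y_0$ with $|q(y)-\zeta|\ge2a$, and put
\[
Y_j=y_*|Q_{j0}(y_*)|^2 .
\]
If there is no such $y$, put $y_*=Y_j=0$. When $0<y_*<y_0$, continuity gives $|q(y_*)-\zeta|=2a$. Hence, by eq.~(\ref{ward}), every configuration satisfies
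\begin{equation}
\sum_jY_j\le\beta\max\{|\zeta|+2a,\ \beta/y_0\}.
\label{Ybound}
\end{equation}

Suppose that $\mathcal G$ holds, that $0<y_j\le y_0$ and that $|\Delta|\ge\Delta_0/2$. The first inequality in eq.~(\ref{echo}) gives $|q^{(j)}(y_j)-q(y_j)|\ge3a$. Thus $|q^{(j)}(y_j)-\zeta|\ge2a$, which means that $y_*^{(j)}\ge y_j$. At $y=y_*^{(j)}$ we have $|q^{(j)}-q|\ge a$, so the second inequality gives $|Q^{(j)}_{j0}|^2\ge a/\theta$ there. Therefore
\[
y_j\le(\theta/a)\,Y_j^{(j)} .
\]
The resampled configuration has the same law as the original one. Taking expectations and summing over $j$, we obtain
\[
p\;\mathbb E\Big[1_{\mathcal G}\sum_{j:\,y_j\le y_0}y_j\Big]\le\frac\theta a\,\mathbb E\sum_jY_j ,
\]
which is finite by eq.~(\ref{Ybound}). Only finitely many $j$ have $y_j>y_0$, because the vectors $Q(y)e_0$ with $y_0\le y\le1$ form a compact subset of $\ell^2$. This proves eqs.~(\ref{sum}) and~(\ref{key}).

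We now pass from frequencies to times, for a fixed network that satisfies eq.~(\ref{key}). For $\lambda>1$ let
\[
\Omega=\Big\{\omega:\ \lambda^{-1}\le|\omega|\le\lambda,\ \sup_{0<y\le1}|G_{00}(\omega+iy)|\le\lambda\Big\}.
\]
On $\Omega$ the measure $\sigma$ is absolutely continuous, with density at most $\lambda/\pi$. As $\lambda$ grows, $\Omega$ exhausts almost all of $\mathbb R$. Take a bounded Borel function $\phi\ne0$ that vanishes outside $\Omega$, and put $\psi=\phi(H)e_0$ and $\psi_n(t)=(e_n,U_t\psi)$. The function $\psi_n$ is the Fourier transform of $\phi\,b_n\,d\sigma$, where $\int|b_n|^2d\sigma\le1$. Plancherel's theorem therefore gives the usual smoothness bound~\cite{Kato66}
\begin{equation}
\int_{\mathbb R}|\psi_n(t)|^2dt\le J:=2\lambda\|\phi\|_\infty^2 .
\label{kato}
\end{equation}

Fix $a>0$, and call a particle $j$ \emph{bright} if $|\psi_j(t)|\ge a$ for some $t\in[0,L]$. We show that the number of bright particles is $o(L)$. Put $y=1/L\le1$ and
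\begin{align*}
f_j(\omega)&=(e_j,G(\omega+iy)\psi)=i\int_0^\infty e^{i\omega t-yt}\psi_j(t)\,dt,\\
r_j(\omega)&=f_j(\omega)-\phi(\omega)G_{j0}(\omega+iy).
\end{align*}
Then $\|f_j\|_2^2\le2\pi J$, and the spectral theorem gives
\begin{equation}
y\sum_j\|r_j\|_2^2\le\iint\frac{y\,|\phi(x)-\phi(\omega)|^2}{(x-\omega)^2+y^2}\,d\omega\,d\sigma(x)\longrightarrow0 .
\label{err}
\end{equation}
To see the limit, split $\sigma$. For its absolutely continuous part, the inner integral is bounded and tends to zero at the Lebesgue points of $\phi$. For its singular part, $\phi(x)=0$ almost everywhere. What remains is at most a constant times the integral over $\Omega$ of the Poisson transform of a singular measure. This transform is bounded on $\Omega$, uniformly in $y$, and tends to zero almost everywhere.

By eq.~(\ref{err}), for each fixed $\gamma>0$ all but $o(L)$ particles have $\|r_j\|_2\le\gamma$. Let $j$ be bright and have this property. The function $e^{-yt}\psi_j(t)$ is Lipschitz on $t\ge0$, uniformly in $j$ and $L$, and its modulus reaches $a/e$. Its mean over some interval of a fixed length $\tau$ therefore has modulus at least $a/3$. By Parseval's identity this mean equals $(2\pi)^{-1}\int kf_j\,d\omega$, with $|k|\le1$ and $\|k\|_2^2=2\pi/\tau$. Since $f_j=r_j$ outside $\Omega$,
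\[
\int_\Omega|f_j|\,d\omega\ge\frac{2\pi a}3-\gamma\sqrt{2\pi/\tau}\ge a
\]
if $\gamma$ is small.

As $|\Omega|\le2\lambda$, the part of $\Omega$ where $|f_j|\ge a/(4\lambda)$ carries at least $a/2$ of this integral. By the Cauchy--Schwarz inequality, its measure is at least $\ell=a^2/(8\pi J)$. Remove from it the frequencies where $|r_j|>a/(8\lambda)$, and those where $\sup_{y'}|G_{jj}(\omega+iy')|>\Lambda$. Each removed set has measure at most $\ell/4$ if $\gamma$ is small and $\Lambda$ is large, independently of $j$ and $L$. On what is left, eq.~(\ref{count}) holds with $\delta=a/(8\lambda\|\phi\|_\infty)$. The number of bright particles is thus at most
\[
o(L)+\frac2\ell\int_\Omega N(\omega,1/L)\,d\omega=o(L).
\]
The last step uses eq.~(\ref{key}) and dominated convergence, since the Ward identity gives $yN\le\lambda/\delta^2$ on $\Omega$.

By eq.~(\ref{kato}), each particle has $|\psi_j(t)|\ge a$ for a total time of at most $J/a^2$. Hence $\sup_{j\in V}|\psi_j(t)|\to0$ for most times. For the springs, write $\psi=H\psi'$, where $\psi'$ corresponds to the bounded function $\phi(\omega)/\omega$. Then $\psi_e(t)=\sum_jC_{ej}\psi'_j(t)$, and the bound on $\sum_j|C_{ej}|$ gives the same conclusion. Finally, take $\phi=1_\Omega$ and let $\lambda\to\infty$. Then $\psi\to e_0^{ac}$ in norm, so $\|U_te_0^{ac}\|_\infty\to0$ for most times. This completes the proof of (I).

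\section{Applications}\label{sec:app}

We first complete (III) by constructing a network that is not Gaussianizing for any prescribed $\sigma$ with an absolutely continuous part $w\,d\omega\ne0$. That a linear dispersion relation obstructs relaxation is a familiar idea; see~\cite{Gluza19}. Choose the unit of time so that $\sigma$ is supported in $[-\pi,\pi]$. Let $C_1$ be the convolution on $\ell^2(\mathbb Z)$ with symbol $|k|$, $|k|\le\pi$, and let
\[
f(x)=\frac1{\sqrt{2\pi}}\int_{-\pi}^{\pi}\cos(kx)\sqrt{w(k)}\,dk .
\]
This function is continuous, positive on $[-\frac12,\frac12]$, and vanishes at infinity. Regarded as a vector in $\ell^2(\mathbb Z)$, it evolves as
\[
(\cos(tC_1)f)_j=\tfrac12[f(j-t)+f(j+t)].
\]

Let $C_2$ be multiplication by $|\omega|$ on the real $L^2$ space of the singular part of $\sigma$, written in any orthonormal basis. Put $D=C_1\oplus C_2$. The unit vector $\psi=f\oplus1$ satisfies $(\psi,\cos(tD)\psi)=\int\cos\omega t\,d\sigma$. Let $O$ be the reflection that exchanges $e_0$ and $\psi$, or the identity if they coincide, and take $C=DO$. On the particles,
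\[
c_j(t)=(Oe_j,\cos(tD)\psi),
\]
so this network has velocity spectrum $\sigma$. Since $O-1$ has rank at most one, $\|Oe_j-e_j\|\to0$ as $|j|\to\infty$. Taking for $j$ the integer nearest to $t$, we find $c_j(t)=\frac12f(j-t)+o(1)$, which is bounded below. By (IV), identically distributed non-Gaussian variables keep $A(t)$ away from the Gaussians at all large times. This proves (III).

The simplest case is $w=1/(2\pi)$, for which $C=C_1$ and $R(t)=\sin(\pi t)/(\pi t)$. The diffusion is normal, the FDT holds and $R(t)\to0$, yet the distribution does not become Gaussian. The entries of $C_1$ decay as the inverse square of the distance. So (I) applies once arbitrarily weak mass disorder is added to this same lattice, and any non-Gaussian behaviour that then survives for most times comes from localized modes.

For BD, consider a connected network of two-body springs with finite total mass $\mathcal M$. The kernel of $C$ is spanned by the unit vector $(\sqrt{m_j/\mathcal M})_j$. Therefore
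\[
\sigma(\{0\})=\frac{m_0}{\mathcal M}=\frac1{1+b},\qquad b=\lim_{s\downarrow0}\frac{\tilde\Gamma(s)}{s}.
\]
The zero-frequency term in eq.~(\ref{Astar}) is $\sqrt{m_0}$ times the initial centre-of-mass velocity $\sum_jm_jv_j/\mathcal M$. The time average of $c_j(t)$ is $\sqrt{m_0m_j}/\mathcal M>0$, so $c_j(t)$ is bounded below for a positive fraction of the time. By (IV), a single non-Gaussian initial velocity anywhere in the bath prevents convergence to a Gaussian. In contrast with the Gaussian bath of~\cite{Lapas07}, this happens even when $A(0)$ is Maxwellian.

The proof of (I) also applies to the Anderson model $H=H_0+\mathcal V$. Here $H_0$ is any bounded real symmetric matrix, and the site potentials are independent and uniformly bounded, with variances bounded below. One takes $Q=G$, replaces $z\Delta$ by $-\Delta$, and omits the step about springs. Thus, almost surely and for every initial site,
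\begin{equation}
\|e^{-itH}(e_0^{ac}+e_0^{sc})\|_\infty\to0\quad\text{for most times.}
\end{equation}
The time average of the inverse participation ratio $\sum_n|(e_n,e^{-itH}e_0)|^4$ therefore tends to zero exactly when $e_0$ overlaps no eigenfunction. Extended states of this model exist on trees~\cite{Klein98} and, according to a recent preprint, on $\mathbb Z^d$ for $d\ge3$~\cite{OpenAI26}. Neither result is needed for the proof.

Finally, exceptional times cannot be excluded in general. The function $R(t)=\prod_{k\ge1}\cos(t/3^k)$ comes from a singular continuous measure, which is realized by the construction above with $w=0$. Since $|R(3^n\pi)|$ is a positive constant, (IV) shows that a non-Gaussian $A(0)$ remains visible at the times $3^n\pi$.

\section{Conclusion}

We have removed the assumption of Gaussian noise from the relation between mixing and Gaussian behaviour in the GLE. A memory function alone guarantees the Maxwell distribution only when the velocity spectrum is purely singular continuous. In a bath with random masses, the extended modes contribute a Gaussian term whatever their spectral type. The remaining memory of the initial state, and the entropy that goes with it, are given by eq.~(\ref{Astar}), with BD as its zero-frequency case.

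The results assume a finite Debye frequency and independent initial variables. They do not contain the theorem of~\cite{Dudnikova03} for periodic crystals, which allows correlated states and has no exceptional times. We have not determined whether exceptional times actually occur for the absolutely continuous part of a disordered network, nor obtained a rate of convergence.

\end{document}
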